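\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\scrT}{\mathscr{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\TAutS}{\mathsf{Aut}^{\mathsf{T}}_{\Sigma}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\spec}{Spec}

\title{Power maps and arithmetic toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Elizondo, Lima-Filho, Sottile, and
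Teitler, of the forms of a toric variety that split in a Galois extension $K/k$.
Their descent criterion is reduced, by means of the power maps of the toric variety, to
the invertibility of a Vandermonde matrix.
One argument covers all fans and all fields, and it uses neither general translates nor
quasiprojectivity.
\end{abstract}

\maketitle

\section{Introduction}

A fan $\Sigma$ determines a toric variety $X_\Sigma$ with a split torus over any field.
When the torus is allowed to be non-split, the fan no longer suffices.
Such an \emph{arithmetic toric variety} over $k$ becomes some $X_\Sigma$ over a finite
Galois extension $K$, and it is recovered from a twisted action of $\calG=\Gal(K/k)$.
To classify these varieties one must list the twisted actions and then decide which of
them descend to $k$.

Elizondo, Lima-Filho, Sottile, and Teitler did this in their classification
theorem~\cite[Theorems~3.2 and~3.4]{ELST}.
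Twisted actions correspond to Galois cohomology classes with values in the group $\TAutS$
of toric automorphisms, and
\begin{equation}\label{Eq:partition}
  H^1(K/k,\TAutS)\ =\ \coprod_{\varphi}\ H^1(K/k,{_\varphi\scrT})/C_\varphi\,.
\end{equation}
Here $\varphi$ runs through the actions of $\calG$ on the fan up to conjugacy,
${_\varphi\scrT}$ is the corresponding $k$-torus, and $C_\varphi$ is the centralizer of
$\varphi$.
All classes descend exactly when, for each $\varphi$, the distinguished points indexed
by any one Galois orbit of cones have a common affine neighborhood.
We reprove these statements as Theorem~\ref{Th:main}.

Earlier, Voskresenski{\u\i}~\cite{Vo82} had constructed projective models of non-split
tori, and Delaunay~\cite{D03} had classified real structures on smooth compact toric
surfaces.
Later, Duncan~\cite{Du16} compared several notions of a form of a projective toric
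variety, and Wedhorn~\cite{We18} classified spherical embeddings among algebraic spaces.
In these settings descent is automatic.

For a general fan, the geometric content of the theorem is that a condition on finitely
many distinguished points gives an affine neighborhood of \emph{every} Galois orbit.
We know of two earlier arguments.
In~\cite{ELST} an affine open set is translated by a general element of the torus.
That argument is written for $K$-rational points, and it needs a $K$-point in a
prescribed dense open subset of the torus, so it requires a further step when $K$ is
finite (see Remark~\ref{R:finite}).
Huruguen~\cite[Theorem~1.22]{Hur} works over any field.
He shows that the union of a Galois orbit of toric charts is quasiprojective by the
method of Sumihiro~\cite{Su74}: the complement of an affine open set is a divisor, whose
sheaf is linearized on the smooth locus and then proved to be invertible and ample.
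This longer route also yields a criterion in terms of support functions, which we do not
pursue.

We use instead the $m$th power map $F_m$ of the toric variety.
A distinguished point is the ``zeroth power'' of each point in its torus orbit, and an
exponential sum that is nonzero at $m=0$ is nonzero at some $m\geq1$.
So some $F_m$ carries a given Galois orbit into any neighborhood $U$ of the
corresponding distinguished points.
If $U$ is affine, then so is $F_m^{-1}(U)$, and descent follows.
The size of the field and the residue fields of the points play no role.

Power maps are a familiar tool for vanishing theorems~\cite{Fu07}, and the principle
behind our lemma is classical: the closure of the positive powers of an element of an
algebraic group contains the identity.
We have not seen them applied to this descent problem.
The rest of the theorem is formal, and for it we claim only a direct presentation.
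Where~\cite{ELST} appeals to twisting in non-abelian cohomology~\cite[I.5.5]{Serre}, we
bracket one semidirect product in two ways and use the usual dictionary between sections
and cocycles~\cite[IV.2]{Brown}.
For a fixed torus, conjugacy classes of semilinear actions are used similarly
in~\cite{Hur}.

Section~\ref{S:background} recalls the textbook facts that we need, and
Section~\ref{S:main} contains the proof.
Section~\ref{S:applications}, on which the proof does not depend, recovers some
applications from~\cite{ELST}.

\section{Toric varieties, twisted forms, and descent}\label{S:background}

As in~\cite[\S2.5]{ELST}, $K/k$ is a finite Galois extension with group $\calG$.
Varieties are separated, geometrically integral, and of finite type.
A \emph{point} is a point of the underlying scheme, not necessarily closed.

\subsection{Split toric varieties}\label{S:split}

The facts here are in~\cite[\S\S1.4, 2.1, 2.3, 3.1]{Fulton}, and hold over any field.
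Let $\Sigma$ be a fan in a lattice $N$ with dual lattice $M$.
The toric variety $X=X_{\Sigma,K}$ is covered by the charts
$V_\sigma=\spec K[\sigma^\vee\cap M]$ for $\sigma\in\Sigma$.
Its torus is $\T=V_0$, and $\T(K)=N\otimes K^\times$.
Write $\chi^u$ for the monomial with exponent $u\in M$.

The torus orbit $\calO_\sigma\subset V_\sigma$ is the locus where $\chi^u$ vanishes for
all $u\in\sigma^\vee\smallsetminus\sigma^\perp$.
The monomials with $u\in\sigma^\perp$ are units on $V_\sigma$, and the
\emph{distinguished point} $x_\sigma\in\calO_\sigma(K)$ is where they all equal $1$.
The orbits $\calO_\sigma$ partition $X$, and each chart is a union of orbits.
The one-parameter subgroup $\lambda_v\colon\G_m\to\T$ given by $v\in N$ has a limit in
$X$ at $0$ exactly when $v$ is in the relative interior of some $\sigma\in\Sigma$, and
the limit is then $x_\sigma$.

For $m\geq 1$, the $K$-algebra maps $\chi^u\mapsto\chi^{mu}$ glue to the
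\emph{power map} $F_m\colon X\to X$.
It sends each orbit into itself, so $F_m^{-1}(V_\sigma)=V_\sigma$.
Thus $F_m$ is an affine morphism.

\subsection{Automorphisms}

A \emph{toric automorphism} is a $K$-automorphism $\alpha$ of $X$ together with a group
automorphism $a\in\Aut(N)$ of $\T$ such that $\alpha(tx)=a(t)\alpha(x)$.
Translations by elements of $\T(K)$ are examples.
So are the elements $a$ of the group $\Aut_\Sigma\subset\Aut(N)$ of symmetries of the
fan, which act on $X$ by monomial maps $V_\sigma\to V_{a\sigma}$.
It is well known that the group of all toric automorphisms is
\[
  \TAutS(K)\ =\ \T(K)\rtimes\Aut_\Sigma\,.
\]
Indeed, $\alpha$ preserves the dense orbit, so after a unique translation it fixes $x_0$
and restricts to $a$ on $\T$.
Taking limits in $\alpha\circ\lambda_v=\lambda_{av}$ shows that $a$ permutes the relative
interiors of the cones.
Hence $a\in\Aut_\Sigma$, and $\alpha=a$ because they agree on $\T$.

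Since $X$ and $\T$ are defined over $\Z$, the group $\calG$ acts on both through the
coefficients, and this action commutes with $\Aut_\Sigma$.
Together with the toric automorphisms, it generates the group of \emph{semilinear toric
automorphisms}
\begin{equation}\label{Eq:Gamma}
  \Gamma\ =\ \bigl(\T(K)\rtimes\Aut_\Sigma\bigr)\rtimes\calG
        \ =\ \T(K)\rtimes\bigl(\Aut_\Sigma\times\calG\bigr)\,,
\end{equation}
where $(a,g)$ acts on $\T(K)=N\otimes K^\times$ as $a\otimes g$.
For $s\in\T(K)$, $a\in\Aut_\Sigma$, and $g\in\calG$, the definitions give
\begin{equation}\label{Eq:orbits}
  (sag)(\calO_\sigma)\ =\ \calO_{a\sigma}
  \qquad\text{and}\qquad
  (ag)(x_\sigma)\ =\ x_{a\sigma}\,.
\end{equation}

\subsection{Twisted forms and Galois descent}

If $\calG$ acts on a group $A$, then $H^1(\calG,A)$ is the set of \emph{cocycles}
$c\colon\calG\to A$, those maps with $c_{gh}=c_g\,{^gc_h}$, modulo the relation
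$c_g\sim b^{-1}c_g\,{^gb}$ for $b\in A$.
For a group scheme $A$ over $k$, set $H^1(K/k,A)=H^1(\calG,A(K))$.

A \emph{twisted form} of $(X,\T)$ is a homomorphism $\rho\colon\calG\to\Gamma$ that is a
section of $\Gamma\to\calG$.
Two twisted forms are \emph{isomorphic} when they are conjugate under $\TAutS(K)$.
The composition of $\rho$ with $\Gamma\to\Aut_\Sigma$ is its \emph{linear part}.

A \emph{$k$-form} of $(X,\T)$ is a $k$-variety $Y$ with an action of a $k$-torus $\scrT$
such that $(Y_K,\scrT_K)\simeq(X,\T)$.
Let $E(K/k,X_\Sigma)$ be the set of isomorphism classes of these pairs.
The Galois action on $(Y_K,\scrT_K)$ is a twisted form, and the twisted forms obtained in
this way are said to \emph{descend}.
We use Weil's descent theorem; see~\cite[\S6.1 and \S6.2, Example~B]{BLR}.

\begin{proposition}\label{P:Weil}
The functor $Y\mapsto Y_K$ from $k$-varieties to $K$-varieties with a semilinear
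$\calG$-action is fully faithful.
Its essential image consists of those in which each $\calG$-orbit has an affine open
neighborhood.
\end{proposition}

By full faithfulness, group laws, actions, and isomorphisms descend along with the
varieties.
As $\T$ is affine, $E(K/k,X_\Sigma)$ is therefore identified with the set of isomorphism
classes of twisted forms for which each $\calG$-orbit in $X$ has an affine open
neighborhood.

A homomorphism $\varphi\colon\calG\to\Aut_\Sigma$ gives a twisted form
$\rho_\varphi(g)=\varphi_g\,g$.
Let ${_\varphi\scrT}$ be the $k$-torus to which $\T$ descends under $\rho_\varphi$.
Its group of $K$-points is $\T(K)$, with Galois action
$g*s=(\varphi_g\otimes g)(s)$.
The centralizer $C_\varphi$ of $\varphi(\calG)$ in $\Aut_\Sigma$ commutes with this
action, and so it acts on $H^1(K/k,{_\varphi\scrT})$.

\section{The classification of arithmetic toric varieties}\label{S:main}

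We first show that power maps bring points close to distinguished points.

\begin{lemma}\label{L:power}
Let $U\subset X$ be an open set containing $x_{\sigma_1},\dotsc,x_{\sigma_r}$, and let
$y_i\in\calO_{\sigma_i}$ for $i=1,\dotsc,r$.
Then $U$ contains $F_m(y_1),\dotsc,F_m(y_r)$ for some $m\geq1$.
\end{lemma}

\begin{proof}
Choose a function $f_i=\sum_u c_{i,u}\chi^u$ on $V_{\sigma_i}$ with
$x_{\sigma_i}\in\{f_i\neq0\}\subset U$, and embed the residue fields of the $y_i$ over $K$
in one field $\Omega$.
For $m\geq1$,
\[
  f_i(F_m(y_i))\ =\ \sum_{u\in\sigma_i^\perp}c_{i,u}\,\chi^u(y_i)^m\,,
  \qquad\text{while}\qquad
  f_i(x_{\sigma_i})\ =\ \sum_{u\in\sigma_i^\perp}c_{i,u}\,,
\]
and the values $\chi^u(y_i)$ appearing here are nonzero.
Multiplying over $i$ and collecting terms, we obtain distinct
$z_1,\dotsc,z_\ell\in\Omega^\times$ and coefficients $b_j$, all independent of $m$, with
\[
  \prod_{i=1}^r f_i(F_m(y_i))\ =\ \sum_{j=1}^\ell b_jz_j^m
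  \qquad\text{and}\qquad
  \sum_{j=1}^\ell b_j\ =\ \prod_{i=1}^r f_i(x_{\sigma_i})\ \neq\ 0\,.
\]
The Vandermonde matrix $(z_j^m)_{1\leq j,m\leq\ell}$ is invertible and the $b_j$ are not
all zero, so the first product is nonzero for some $m\in\{1,\dotsc,\ell\}$.
\end{proof}

Parts (1) and (3) of the following theorem give Theorem~3.2 of~\cite{ELST}, and part (2)
is their Theorem~3.4.

\begin{theorem}\label{Th:main}
Let $\Sigma$ be any fan and $K/k$ any finite Galois extension.
\begin{enumerate}[\rm (1)]
\item Isomorphism classes of twisted forms of $(X,\T)$ correspond naturally and
  bijectively to elements of $H^1(K/k,\TAutS)$.
  The split form corresponds to the unit cocycle.

\item The projection $\pi\colon H^1(K/k,\TAutS)\to H^1(K/k,\Aut_\Sigma)$ has a section,
  which sends the class of a homomorphism $\varphi$ to that of the cocycle
  $\One_\varphi\colon g\mapsto(1,\varphi_g)$.
  The fiber of $\pi$ over the class of $\varphi$ is
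  $H^1(K/k,{_\varphi\scrT})/C_\varphi$.
  Thus $\pi$ is surjective and~\eqref{Eq:partition} holds.

\item All twisted forms with a given linear part $\varphi$ descend if and only if
  \begin{equation}\tag{$*$}
    \text{for each $\sigma\in\Sigma$, some affine open set contains }
    \{x_{\varphi_g\sigma}\mid g\in\calG\}\,.
  \end{equation}
  Hence the natural injection $E(K/k,X_\Sigma)\to H^1(K/k,\TAutS)$ is bijective if and
  only if $(*)$ holds for every homomorphism $\varphi\colon\calG\to\Aut_\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Using the first bracketing in~\eqref{Eq:Gamma}, write a set-theoretic section of
$\Gamma\to\calG$ as $\rho(g)=c_g\,g$ with $c_g\in\TAutS(K)$.
For $b\in\TAutS(K)$,
\[
  \rho(g)\rho(h)\ =\ (c_g\,{^gc_h})\,gh
  \qquad\text{and}\qquad
  b^{-1}\rho(g)\,b\ =\ (b^{-1}c_g\,{^gb})\,g\,.
\]
So twisted forms are cocycles, isomorphic forms are equivalent cocycles, and the split
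form $\rho(g)=g$ is the unit cocycle.

(2) As $\calG$ acts trivially on $\Aut_\Sigma$, the map $\pi$ sends a twisted form to the
conjugacy class of its linear part $\varphi$.
Conjugation by $sa\in\TAutS(K)$ changes $\varphi$ to $a\varphi a^{-1}$, and
$a\rho_\varphi a^{-1}=\rho_{a\varphi a^{-1}}$.
Since $\rho_\varphi$ has cocycle $\One_\varphi$, this gives the section.
It also shows that the fiber consists of the forms with linear part exactly $\varphi$,
modulo conjugation by those $sa$ with $a\in C_\varphi$.

Using the second bracketing, write $\rho(g)=t_g\,\rho_\varphi(g)$ with $t_g\in\T(K)$.
For $a\in C_\varphi$,
\begin{align*}
  \rho(g)\rho(h)\ &=\ t_g\,(g*t_h)\;\rho_\varphi(gh)\,,\\
  (sa)\,\rho(g)\,(sa)^{-1}\ &=\ s\,a(t_g)\,(g*s)^{-1}\;\rho_\varphi(g)\,.
\end{align*}
By the first line, the forms with linear part $\varphi$ are the cocycles $t$ in
${_\varphi\scrT}(K)$.
By the second, they are to be taken modulo coboundaries and the action of $C_\varphi$.

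(3) By~\eqref{Eq:orbits}, the set in $(*)$ is the orbit of $x_\sigma$ under
$\rho_\varphi$.
So $(*)$ holds if $\rho_\varphi$ descends.

Conversely, assume $(*)$, and let $\rho$ have linear part $\varphi$.
A point $y$ of $X$ lies in some $\calO_\sigma$, and then
$\rho(g)y\in\calO_{\varphi_g\sigma}$ by~\eqref{Eq:orbits}.
Let $U$ be the affine open set provided by $(*)$ for $\sigma$.
By Lemma~\ref{L:power}, the $\calG$-orbit of $y$ lies in $F_m^{-1}(U)$ for some $m$.
This open set is affine because $F_m$ is an affine morphism.
Hence $\rho$ descends, by Proposition~\ref{P:Weil}.
\end{proof}

\begin{rem}\label{R:finite}
Over an infinite field, translations by $\T(K)$ can play the part of the power maps in
Lemma~\ref{L:power}, as they do in~\cite{ELST}.
Over a finite field they cannot.
Let $K=\mathbb{F}_q$ and $X=\P^1$, and let $U$ be the complement of the finite set $S$ of
closed points of degree two.
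Then $U$ is affine and contains all three distinguished points.
It is stable under $\T(K)$, so no translate of $U$ meets $S$.
On the other hand, $F_{q^2-1}$ maps all of $S$ to $x_0$.
\hfill\qed
\end{rem}

\begin{rem}
For an infinite Galois extension and continuous cocycles, the theorem follows by passing
to the limit.
Indeed, a cocycle, an isomorphism of forms, and finitely many affine open subsets of $X$
are all defined over some finite Galois subextension.
\hfill\qed
\end{rem}

\section{Applications}\label{S:applications}

\subsection{Embeddings of torsors}

We recover Corollary~3.3 and Theorem~3.9 of~\cite{ELST}.

\begin{cor}\label{C:torsors}
If $X$ is quasiprojective or $[K:k]=2$, then $E(K/k,X_\Sigma)=H^1(K/k,\TAutS)$, and for
each $\varphi\colon\calG\to\Aut_\Sigma$ every ${_\varphi\scrT}$-torsor is the dense orbit
of a $k$-form of $(X,\T)$.
\end{cor}

\begin{proof}
Finite subsets of a quasiprojective variety have affine neighborhoods, so $(*)$ holds in
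the first case.
In the second we need an affine neighborhood of two points $x_\sigma$ and $x_\tau$.
Its existence is due to W{\l}odarczyk~\cite{Wl93}, and we recall a reason
(compare~\cite[\S1.1]{Hur}).
By~\cite[\S1.2]{Fulton} there is a $u\in M$ that is nonnegative on $\sigma$ and
nonpositive on $\tau$, with $\sigma\cap u^\perp=\sigma\cap\tau=\tau\cap u^\perp$.
The morphism $\chi^u\colon V_\sigma\cup V_\tau\to\P^1$ pulls the two standard charts back
to $V_\sigma$ and $V_\tau$, so it is affine.
Take the preimage of an affine neighborhood of the images of $x_\sigma$ and $x_\tau$.

A ${_\varphi\scrT}$-torsor is trivial over $K$ by Hilbert's Theorem~90, so it is given by
a cocycle $t$ in ${_\varphi\scrT}(K)$.
It is the dense orbit of the $k$-form to which $g\mapsto t_g\,\rho_\varphi(g)$ descends.
\end{proof}

\subsection{Forms of projective space}

Working with twisted forms directly, we also obtain Theorem~4.4 of~\cite{ELST} without
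the exact sequence of the class group.
The computation is the one familiar from the construction of cyclic algebras.
Suppose that $\calG$ is generated by an element $\xi$ of order $d$, and for $e\mid d$ let
$K_e$ be the fixed field of $\xi^e$.

\begin{cor}
For $n\geq1$, the $k$-forms of the toric variety $\P^n_K$ are classified by
\[
  \coprod_{(e_1,\dotsc,e_r)}
  \frac{k^\times\cap\bigcap_{i=1}^r N_{K/K_{e_i}}(K^\times)}{N_{K/k}(K^\times)}\,,
\]
where the union is over the partitions of $n+1$ into divisors of $d$.
A partition with a part equal to $1$ contributes a single form.
\end{cor}

\begin{proof}
All twisted forms descend, by Corollary~\ref{C:torsors}.
The group $\TAutS(K)$ consists of the monomial matrices modulo scalars.
So a twisted form is a $\xi$-semilinear bijection $A$ of $K^{n+1}$, taken up to a scalar,
which permutes the coordinate lines and for which $A^d$ is a scalar $\mu$.
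As $\mu$ commutes with $A$, it lies in $k^\times$.
The cycle lengths of the permutation form a partition as in the statement.

The lines in a cycle of length $e$ are spanned by vectors $w,Aw,\dotsc,A^{e-1}w$, and
$A^ew=cw$ for some $c\in K^\times$.
Given $\mu\in k^\times$, the equation $A^d=\mu$ on these lines says exactly that
$N_{K/K_e}(c)=\mu$.
Replacing $w$ by $bw$ multiplies $c$ by $\xi^e(b)/b$, and by Hilbert's Theorem~90 this
reaches every element of norm $\mu$.
Thus, up to conjugation by monomial matrices, $A$ is determined by its partition and by
$\mu$, which may be any element of the displayed numerator.
Finally, rescaling $A$ by $\nu\in K^\times$ multiplies $\mu$ by $N_{K/k}(\nu)$.
The last assertion holds because $K_1=k$.
\end{proof}

\end{document}
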